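\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\Orb{\mathcal O}\def\J{\mathcal J}\def\p{\mathfrak p}
\def\eps{\varepsilon}\def\inv{^{-1}}

\title[Cyclotomic Kauffman tangle modules]{Cyclotomic Kauffman tangle modules with knotted flagpoles:\\ Admissibility and Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an admissible integral domain, the cyclotomic BMW algebra is an algebra of tangles in a ball with one straight flagpole, and it has a basis indexed by $\Z_r$--Brauer diagrams. We allow any number of flagpoles, knotted, linked or closed, in a $3$--manifold, and prove the corresponding basis theorem when they define a hyperbolic or spherical orbifold. In the hyperbolic case we determine the exact condition on the parameters: in addition to admissibility, the flagpoles of even order must satisfy one common relation. One kind of cusp is excluded, and we show that freeness can fail there.
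\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the freeness theorem of Goodman and Hauschild Mosley \cite{GH3} and Wilcox and Yu \cite{WY} from one straight flagpole in a ball to knotted systems of flagpoles in $3$--manifolds.

\subsection{Background}
The cyclotomic Kauffman tangle algebra $KT_{n,S,r}$ is spanned by framed tangles with $2n$ endpoints in a ball that avoid a vertical arc, the flagpole. Besides Kauffman's skein relations, one imposes a polynomial relation of degree $r$ on a strand that winds around the flagpole. The main theorem of \cite{GH2,GH3} says that over an admissible integral domain $S$ this algebra is free of rank $r^n(2n-1)!!$ and isomorphic to the cyclotomic Birman--Wenzl--Murakami (BMW) algebra. The rank counts Brauer diagrams whose strands are labelled by $\Z_r$.

\subsection{Knotted flagpoles}
The relations are local. They make sense in any compact oriented $3$--manifold $M$ containing disjoint properly embedded arcs and circles $F_1,\dots,F_\nu$, where $F_i$ carries its own polynomial $f_i$ of degree $r_i\ge2$. Let $\Orb$ be the orbifold with underlying space $M$ and cone angle $2\pi/r_i$ along $F_i$, and let $\Gamma$ be its fundamental group. Tangles with $2n$ given endpoints on $\partial M$ span a module $K(\Orb;S)$.

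A \emph{Brauer diagram in $\Orb$} is a pairing of the endpoints with strands labelled by $\Gamma$, together with finitely many closed loops. Each loop is labelled by a conjugacy class of $\Gamma$, taken up to inversion, which contains no power of a meridian. For the ball with one straight flagpole, $\Gamma=\Z_r$ and there are no such loops. The question is whether Brauer diagrams index a basis of $K(\Orb;S)$ in general.

\subsection{Admissibility}
We always assume that $S$ is an integral domain and that the parameters of each flagpole are admissible in the sense of \cite{GH3}. This leaves two possible values for each constant term $a_i=f_i(0)$. With one flagpole in a ball, the choice does not matter. With several flagpoles it does, because a loop that encloses two flagpoles of even order can lose a half twist at either of them, and the two results must agree.

\subsection{Results}
Suppose that $\Orb$ is hyperbolic, possibly with convex boundary and cusps, or spherical. We construct one \emph{standard tangle} for each Brauer diagram, by cabling geodesics. The main result, Theorem~\ref{main}, is the following.
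\begin{enumerate}
\item The standard tangles span $K(\Orb;S)$.
\item Let $\Orb$ be hyperbolic, with no cusp whose cross section is $S^2(3,3,3)$. Then the standard tangles are a basis if and only if all flagpoles of even order have the same constant term.
\item Let $\Orb$ be spherical. Then they are a basis if the same condition holds and $a_i=-\rho$ for the flagpoles of odd order, where $\rho$ is the framing parameter.
\end{enumerate}
The ring $S$ is neither completed nor localized. The theorem applies, for example, to any hyperbolic link with sufficiently large orders $r_i$, and to any two--bridge knot with $r=2$. By the orbifold theorem, it covers every closed irreducible $\Orb$ whose group contains no $\Z^2$ (Corollary~\ref{closed}). The restriction on cusps cannot be dropped (Proposition~\ref{333}). We do not treat orbifolds with essential spheres or tori, or flagpoles that meet at vertices.

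The theorem of \cite{GH3} is the local input, and we do not reprove it. In Section~3 we deduce from it that tangles made of straight chords form a basis in any convex ball, and that expanding a tangle in this basis never increases length. This allows curve shortening inside the skein module (Section~4), which reduces spanning to a problem about braids around a closed geodesic (Sections~5 and~6). Linear independence is proved by deformation in Section~7.

\subsection{Related work}
For one straight flagpole, Wilcox and Yu \cite{WY} allow all admissible commutative rings, and Gao, Rui and Song \cite{GRS} prove a categorical version. Goodman \cite{Go} and Savage and Webster \cite{SW} study non--admissible parameters. Without the cyclotomic relation, Kauffman skein modules were computed for the solid torus by Turaev \cite{Tu}, for thickened surfaces with boundary by Lieberum \cite{Li}, and for $L(p,1)$ by Mroczkowski \cite{Mr}; see also Cornwell \cite{Co}.

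Several ideas below come from elsewhere. The order by order construction in Section~7 is the method of Kalfagianni and Lin \cite{KL,Ka}, adapted to flagpoles; see also Kaiser \cite{Kai}, and Etingof's formal flatness theorem for Hecke algebras of orbifolds \cite{Et}. Section~4 is a version of Birkhoff's curve shortening. Morse theory on path spaces is combined with skein relations in \cite{HKTY}. When the geodesic is a closed flagpole, Proposition~\ref{tube} gives a spanning set for the cocenter of the cyclotomic Hecke algebra, for which Hu and Shi \cite{HS} found a basis. The lattice path relation in Lemma~\ref{sweep} is familiar from the elliptic Hall algebra \cite{Ne}.

\section{Preliminaries}

\subsection{Ground rings}
Fix the orders $r_1,\dots,r_\nu\ge2$, with $\nu\ge1$. A \emph{ground ring} is a commutative ring $S$ with units $\rho,q,\delta_0$ such that
$$\rho-\rho\inv=z(\delta_0-1),\qquad z=q-q\inv,$$
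and with, for each $i$, elements $\delta_{i,j}$ ($j\ge1$) and a polynomial $f_i(t)=\prod_{k=1}^{r_i}(t-u_{i,k})$ whose roots are units. Put $\delta_{i,0}=\delta_0$, $a_i=f_i(0)$ and $f_i^*(t)=t^{r_i}f_i(1/t)$.

\begin{definition}
An integral ground ring is \emph{admissible} if $z\ne0$ and, for each $i$,
\begin{equation}\label{type}
a_i\in\{-\rho,\ \rho\}\quad(r_i\text{ odd}),\qquad a_i\in\{-q\inv\rho,\ q\rho\}\quad(r_i\text{ even}),
\end{equation}
\begin{equation}\label{series}
\sum_{j\ge0}\delta_{i,j}t^{-j}=\frac{a_if_i^*-f_i}{\rho z f_i}+\frac{t^2f_i-t^{e}f_i^*}{(t^2-1)f_i},
\end{equation}
where $e=1$ if $r_i$ is odd and $e=2$ if $r_i$ is even.
\end{definition}

This is the condition of \cite[\S3.1]{GH3}, imposed on each flagpole. Indeed, over a domain that condition consists of \eqref{type} and of universal formulas for the $\delta_{i,j}$, whose generating function is computed in \cite[\S3.3]{GH3}.

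A \emph{type} is a choice of one alternative in \eqref{type} for each $i$. Given a type, take $q$, $\rho$ and the $u_{i,k}$ with $k<r_i$ to be indeterminates, and define the other parameters by \eqref{type} and \eqref{series}. Let $R$ be the ring of rational functions generated by the parameters and the required inverses. It is an admissible integral domain. It is Noetherian, because the $\delta_{i,j}$ satisfy a linear recursion, and it maps to every admissible integral domain of the given type.

\begin{lemma}\label{point}
Let $a_i^0=\pm1$ be the value of $a_i$ at $q=\rho=1$. Let $f_i^0\in\C[t]$ be monic of degree $r_i$, with constant term $a_i^0$ and $a_i^0(f_i^0)^*=f_i^0$. Then there is a homomorphism $R\to\C$ with $q,\rho,\delta_0\mapsto1$ and $f_i\mapsto f_i^0$.
\end{lemma}

\begin{proof}
Work in the ring of complex Puiseux series in $h$ with non--negative exponents. Put $q=1+h$ and $\rho=1$, and choose $f_i\equiv f_i^0 \pmod h$ with the prescribed constant term. Its roots are units. Since $z$ divides $a_if_i^*-f_i$, the $\delta_{i,j}$ lie in this ring, and $\delta_0=1$. Now set $h=0$.
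\end{proof}

Let $\p$ be the kernel of such a homomorphism for $f_i^0=t^{r_i}+a_i^0$. It contains $z$ and all coefficients of $f_i$ except the first and the last. The residue field of $R_\p$ has characteristic zero.

\subsection{The tangle module}
Orient the flagpoles, and fix $2n$ framed \emph{marked points} on $\partial M$ away from them. A \emph{tangle} is a piecewise smooth unoriented framed $1$--manifold in $M\setminus\bigcup F_i$ whose boundary is the set of marked points.

\begin{definition}
$K(\Orb;S)$ is the $S$--module generated by the isotopy classes of tangles, modulo the following local relations.
\begin{enumerate}
\item[(K1)] $T_+-T_-=z(T_0-T_\infty)$ for the two crossings and the two smoothings of a double point. A positive twist of the framing multiplies a tangle by $\rho$.
\item[(K2)] In a ball that meets the flagpoles in an unknotted subarc of $F_i$, let $Y$ be $\rho$ times the strand that runs along $F_i$ and winds once around it, as in \cite[\S2.3]{GH3}. Then $f_i(Y)=0$.
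\item[(K3)] A trivial loop equals $\delta_0$, and the closure of $Y^j$ inside such a ball equals $\delta_{i,j}$.
\end{enumerate}
\end{definition}

This construction commutes with base change. Since framings contribute only powers of $\rho$, we often ignore them.

\begin{theorem}[\cite{GH2,GH3,WY}]\label{local}
Let $S$ be an admissible integral domain. For a ball with one unknotted flagpole of order $r$ and $2k$ marked points, the module $K=KT_{k,S,r}$ is free of rank $r^k(2k-1)!!$. When $k=0$, the empty tangle is a basis.
\end{theorem}

The same holds with $r=1$ for a ball without flagpole \cite{MT}.

\subsection{Orbifolds and Brauer diagrams}
We call $\Orb$ \emph{spherical} if it is $X/\Gamma$ with $X=S^3$ and $\Gamma\subset SO(4)$ finite. We call it \emph{hyperbolic} if, after deleting some unmarked boundary components, it is a quotient $X/\Gamma$ of the following kind. The set $X\subseteq\mathbb H^3$ is closed and strictly convex with non--empty interior; $X=\mathbb H^3$ is allowed. The group $\Gamma$ is a discrete group of orientation preserving isometries. The quotient is the union of a compact set and finitely many disjoint \emph{cusps}, each the quotient of a horoball by a group that is cocompact on its boundary. The ball with one straight flagpole is the case where $X$ is a round ball and $\Gamma=\Z_r$.

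The cross section $\Xi$ of a cusp is a torus or one of $S^2(2,2,2,2)$, $S^2(2,4,4)$, $S^2(2,3,6)$, $S^2(3,3,3)$. We will also use the \emph{flat} orbifold $\Xi\times\R=X/\Gamma$, where $X=\R^3$ and $\Gamma$ is the group of the cusp.

The lifts of the flagpoles to $X$ are disjoint geodesics, called \emph{poles}. A point on a pole over $F_i$ has stabilizer $\Z_{r_i}$, and all other stabilizers are trivial.

A \emph{curve system} consists of arcs in $X$ between lifts of marked points, each marked point being used once, and of finitely many closed components. A closed component is a pair $(g,\gamma)$ with $g\in\Gamma$, $\gamma:\R\to X$ and $\gamma(t+1)=g\gamma(t)$. Each component is taken up to $\Gamma$, reparametrization and reversal. Every tangle lifts to a curve system. A closed component is \emph{small} if $g$ has a fixed point in $X$. A \emph{Brauer diagram} is a homotopy class of curve systems without small components.

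\subsection{Passages}
Our homotopies are continuous for the uniform distance together with the $L^1$ distance of derivatives, so lengths vary continuously. After a small perturbation, a homotopy between tangles is an isotopy except at finitely many \emph{passages}. At a passage, either two strands cross, or one strand crosses a pole.

\begin{lemma}\label{passage}
The tangles $T,T'$ before and after a passage satisfy
\begin{equation}\label{wall}
T'=uT+\sum_k c_kT_k .
\end{equation}
Here $u=\rho^e$ at a double point and $u=-a_i^{\pm1}\rho^e$ at a pole over $F_i$, with exponents independent of $S$. Over $R$, the $c_k$ lie in $\p$. The \emph{corrections} $T_k$ arise from the singular curve system by reconnecting its legs in another way, with geodesic segments in an arbitrarily small ball. Every crossing relation in {\rm(K1)} and every relation {\rm(K2)} comes from a passage.
\end{lemma}

\begin{proof}
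At a double point this is (K1). At a pole of order $r$, the strand is in general monotone in the direction of the pole. Just before and just after the passage, it turns around the pole through angles $\alpha$ and $\alpha-2\pi$, with $\alpha$ close to $\pi$. Rotating the outgoing leg gives segments that turn through $\alpha-2\pi k/r$, for $0<k<r$. In the quotient these $r+1$ strands have consecutive winding numbers. After a twist of the ball they are, up to powers of $\rho$, the terms of (K2). Conversely, the ball in any such relation can be shrunk and twisted into this position.
\end{proof}

\section{Straight tangles in a cell}

A \emph{cell} is a subset $B=\tilde B/\Z_r$ of $X/\Gamma$, where $\tilde B\subseteq X$ is a compact strictly convex body invariant under the rotations about a pole. We allow $r=1$; then $\tilde B$ meets no pole, and any line through its interior will serve as one when needed. In $S^3$ we require $\tilde B$ to lie in an open hemisphere. Every sufficiently small closed ball about a point of $X$, intersected with $X$, gives a cell.

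Fix a configuration $\mathbf x$ of $2k$ points of $\partial B$ off the flagpole. A \emph{chord system} joins them in pairs by images of chords of $\tilde B$. There are $r^k(2k-1)!!$ chord systems. We call $\mathbf x$ \emph{generic} if all of them are tangles, and then call them \emph{straight tangles}. A chord meets another chord, the pole, or one of its own rotations only if an endpoint lies in a plane determined by the other endpoints. So generic configurations are dense. When $r=1$, this remains true if one point is held fixed.

For a continuous density $\omega\ge0$ on the space of totally geodesic planes, define the \emph{Crofton length}
$$\lambda(T)=\int \#(\tilde T\cap\Pi)\,\omega(\Pi)\,d\Pi,$$
where $\tilde T$ is the full preimage of $T$ in $\tilde B$. It is the integral of a continuous seminorm along $\tilde T$, and replacing an arc by a segment does not increase it. By Crofton's formula, Riemannian length is an example.

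\begin{lemma}\label{nak}
Let $\mathbf x$ be generic. Over $R_\p$, the straight tangles are a basis of $K(B)$. If $\beta$ occurs in the expansion of a tangle $T$, then $\lambda(\beta)\le\lambda(T)$ for every Crofton length $\lambda$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and a real number $v$. Let $V$ be the $R_\p$--span of the tangles with $\lambda<v$, and $V_0$ the span of the straight ones among them. By Theorem~\ref{local}, $V$ is finitely generated.

Let $\lambda(T)<v$. Deform each arc of $T$ to a chord, by replacing a growing initial part with a segment. This does not increase $\lambda$. Do the same to one period of each closed component $(g,\gamma)$. If $g=1$, the component shrinks to a point. Otherwise its preimage becomes a regular star polygon in a plane perpendicular to the pole, with each of its $r$ vertices joined to the one $m\le r/2$ steps further on. A plane that separates $b$ vertices from the center meets this polygon $2\min(m,b)$ times. So shrinking the polygon to its center does not increase $\lambda$ either.

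Thus $T$ is joined, through systems with $\lambda<v$, to a straight tangle together with tiny loops. The loops are scalars by Theorem~\ref{local}. The corrections met on the way also have $\lambda<v$, so Lemma~\ref{passage} gives $V=V_0+\p V$. By Nakayama's lemma, $V=V_0$. Taking $v$ large shows that the straight tangles span, and their number is the rank. Taking $v$ just above $\lambda(T)$ gives the second assertion.
\end{proof}

Let $c$ be a finite $\Z_r$--invariant family of chords of $\tilde B$, with repetitions allowed. Consider a curve system whose lifted arcs are $C^1$--close to these chords, and a passage close to an interior point $P$. Each leg of the passage points towards an endpoint of $c$. Call a correction \emph{bent} if it joins two legs pointing towards endpoints $y,y'$ with $P\notin[y,y']$. Only two kinds of correction are not bent: the direction preserving smoothing of two strands that follow the same chord, and the corrections for a strand that follows the pole.

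\begin{lemma}\label{corner}
Suppose the system is close enough to $c$ and has generic endpoints, and the passage is close enough to $P$. Then no straight tangle close to $c$ occurs in the expansion of a bent correction.
\end{lemma}

\begin{proof}
There are finitely many pairs $y,y'$. For each, choose a plane through $P$ that avoids the endpoints of $c$ and has $y,y'$ on the same side. Let $N$ be the number of chords of $c$ that it meets. Every nearby plane meets every system close to $c$ transversally in exactly $N$ points. Take such a plane $\Pi$ through the point of passage.

At each lift of the passage that lies on $\Pi$, the correction replaces the branches through that point by equally many segments. Each segment meets $\Pi$ at most once, and the one that joins the two given legs misses $\Pi$. Elsewhere the intersections are unchanged. So the correction meets $\Pi$, and all nearby planes, fewer than $N$ times. Apply Lemma~\ref{nak} with a density concentrated near $\Pi$.
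\end{proof}

\begin{lemma}\label{planar}
For some generic configuration, the straight tangles span $K(B)$ over $R$.
\end{lemma}

\begin{proof}
Choose a configuration in a plane perpendicular to the pole, with no chord meeting the pole, and perturb it to a generic one. Draw tangles as diagrams in the punctured disc, with angular coordinate $\psi\in\R/\Z$, and put $\Phi(D)=\int_D|d\psi|$.

In each homotopy class $\beta$ of systems of arcs, fix a projection $D_\beta$ that has the least possible number of crossings and whose arcs are monotone in $\psi$. Semicircles in the upper half plane provide one. If every arc turns through less than $r/2$, take $D_\beta$ to be the projection of the corresponding straight tangle. This is allowed, since two lifted chords cross at most once.

Changing a crossing of a diagram $D$ costs diagrams with fewer crossings and no larger $\Phi$. By such changes we can put the components in separate layers, with the closed ones at the bottom and each arc descending. The result is a scalar multiple of a tangle with projection $D_\beta$. By induction, $D$ is a combination of tangles with projections $D_\beta$ for which neither $\Phi$ nor the number of crossings exceeds that of $D$.

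Order the $D_\beta$ by $\Phi$, and then by the number of crossings. Each has finitely many predecessors. Modulo these, the crossings of $D_\beta$ can be chosen at will. If some arc turns through more than $r/2$, make it descending and lowest. Then (K2), or an isotopy if $r=1$, replaces it by arcs that make $1,\dots,r$ fewer turns, and all of these have smaller $\Phi$. If there is no such arc, choose the crossings so that the tangle is straight.
\end{proof}

\begin{proposition}\label{straight}
Let $S$ be an admissible integral domain. For every generic configuration, the straight tangles are a basis of $K(B;S)$, and the conclusions of Lemmas~\ref{nak} and~\ref{corner} hold over $S$.
\end{proposition}

\begin{proof}
It suffices to show that they are a basis over $R$. Let $\Delta(\mathbf x)\in R$ be their determinant with respect to an $R$--basis. It is defined up to a unit, and by Lemma~\ref{planar} it is a unit for one generic $\mathbf x$. The space of configurations is connected. So it is enough to show that $\Delta(\mathbf x)$ and $\Delta(\mathbf x')$ differ by a unit when $\mathbf x,\mathbf x'$ are generic and close to an arbitrary configuration $\mathbf x_0$.

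When a plane moves across an endpoint of a chord system, the number of intersections rises or falls according to the side on which the other end of that chord lies. Hence the intersection numbers determine the chord system, and some Crofton length $\lambda$ takes distinct values on the chord systems at $\mathbf x_0$. Identify the modules at $\mathbf x$ and $\mathbf x'$ by sliding the endpoints. By Lemma~\ref{nak}, the matrix over $R_\p$ that expresses the tangles $\beta(\mathbf x')$ in the basis $\beta(\mathbf x)$ is triangular for the order given by $\lambda$.

Join $\beta(\mathbf x')$ to $\beta(\mathbf x)$ by a homotopy close to $\beta(\mathbf x_0)$. The chords of $\beta(\mathbf x_0)$ are distinct and none follows the pole, so all corrections are bent. Lemma~\ref{corner} applies to them; the short arcs added by sliding do no harm, because the planes in its proof avoid the endpoints. Thus no correction involves $\beta(\mathbf x)$, and the diagonal entry is a product of units $u$ from \eqref{wall}. These are units of $R$.
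\end{proof}

\section{Tangles of nearly minimal length}

In Sections 4--6, $S$ is an admissible integral domain, $X/\Gamma$ is hyperbolic, spherical or flat, and $K$ is its tangle module. Let $K_{<\ell}$ be the span of the tangles of length less than $\ell$.

A \emph{geodesic system} is a curve system whose components are non--constant geodesics. Its closed components run along complete geodesics of $X$, called \emph{axes}, and we remember only the multiplicity of each axis. A tangle is \emph{near} a geodesic system $c$ if its lifted strands are $C^1$--close to those of $c$, counted with multiplicity.

\begin{proposition}\label{limit}
Let $N$ be a proper submodule of $K$, and $\ell$ the infimum of the lengths of the tangles outside $N$. Suppose that the infimum is approached within a compact set. Then there is a geodesic system of length $\ell$ with tangles outside $N$ arbitrarily near it.
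\end{proposition}

\begin{proof}
Take tangles $T_m\notin N$ in the compact set, with lengths tending to $\ell$. Given a cell, Proposition~\ref{straight} lets us replace $T_m$, after a small perturbation, by a tangle outside $N$ that is straight in the cell, unchanged elsewhere, and no longer than before. We call this \emph{straightening}.

Cover the compact set by finitely many balls, of radii $\eps_j$, such that the concentric balls of radius at most $2\eps_j$ are cells with no marked point except possibly the center. For each $j$ in turn, choose a radius between $\eps_j$ and $2\eps_j$ whose sphere meets $T_m$ transversally in at most $(\ell+1)/\eps_j$ points, and straighten inside it. Afterwards $T_m$ is a geodesic polygon, with a number of edges bounded independently of $m$. Pass to a subsequence along which the polygons converge. The limit has length $\ell$.

Around the finitely many limits of vertices, take disjoint balls of a small radius $\eps$ in which the limit polygon consists of radii. Straighten in these balls, and pass to a subsequence again. If a ball contained $k$ radii, the new limit chords have total length at most $k\eps$. Equality holds, by the definition of $\ell$. So each chord between two points of the sphere is a diameter. Outside the balls the $T_m$ have no vertices. Hence the new limit is a geodesic system, and the convergence is $C^1$.
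\end{proof}

Let $A$ be an axis, with stabilizer $\Gamma_A$. If $X=S^3$, we replace $A$ by its universal cover and let $G_A$ be the group of lifts of $\Gamma_A$; otherwise $G_A=\Gamma_A$. A \emph{braid around $A$} is a finite $G_A$--invariant set of disjoint sections of the normal bundle of $A$, on whose union $G_A$ acts freely.

A tangle near $c$ determines a braid around each axis of $c$. All braids with the right number of strands occur, as one sees by scaling them towards the axes and perturbing. The arcs of $c$ carry no such data. They cannot overlap, because a lifted arc is a whole chord of $X$, and each lifted marked point is the end of just one.

\begin{definition}
A set of braids around $A$ is \emph{closed} if it has the following properties.
\begin{enumerate}
\item[(M1)] It is invariant under isotopy, and under passing a strand through the fixed line of a half turn in $G_A$ that reverses $A$.
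\item[(M2)] If it contains a braid and the direction preserving smoothing of one of its crossings, it contains the braid with that crossing changed.
\item[(M3)] Let $A$ be a pole of order $r$, and consider $r+1$ braids that differ as the terms of (K2) do. If the set contains the first $r$ or the last $r$ of them, it contains all.
\end{enumerate}
A braid \emph{reduces to} a set $\mathcal S$ if it lies in the smallest closed set containing $\mathcal S$.
\end{definition}

\begin{lemma}\label{near}
Let $c$ be a geodesic system of length $\ell$. The following hold sufficiently near $c$.
\begin{enumerate}
\item Bent corrections lie in $K_{<\ell}$.
\item Up to a unit, the image of a tangle in $K/K_{<\ell}$ depends only on its braids modulo the moves {\rm(M1)}.
\item Fix a submodule $N\supseteq K_{<\ell}$ and all the braids but one. The values of the remaining braid for which the tangle lies in $N$ form a closed set.
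\end{enumerate}
\end{lemma}

\begin{proof}
No passage occurs close to a marked point. Around any other point $P$ of $c$, take a round cell in which $c$ consists of diameters. A straight tangle with nearly the same endpoints is either close to $c$ or shorter than $c$ by a fixed amount. So (1) holds for passages close to $P$, by Lemma~\ref{corner} and Proposition~\ref{straight}. It then holds for all passages, by compactness.

Two tangles as in (2) are joined near $c$ by scaling towards $c$, performing the moves, and scaling back. All corrections along this homotopy are bent, so (2) follows from (1). Finally, (3) follows from (2), (K1) and (K2), because the smoothing that turns back is bent.
\end{proof}

Let $Q(c)\subseteq K/K_{<\ell}$ be the span of the tangles sufficiently near $c$. By (2), it does not depend on how near they are.

\section{Braids around an axis}

Let $r$ be the order of $A$ if $A$ is a pole, and $r=1$ otherwise. The boundary of a tube around $A$ has universal cover $\R^2$. Choose affine coordinates $(t,\psi)$ on it, with $t$ proportional to length along $A$, so that the elements of $G_A$ that preserve the direction of $A$ lift to the translations by $\Z^2$. Thus $(0,1)$ is the rotation through $2\pi/r$. Any other element is a half turn about a pole perpendicular to $A$. If there is one, then $r=1$, and we take it to be $(t,\psi)\mapsto(-t,-\psi)$.

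The quotient surface $\Sigma$ is a torus or $S^2(2,2,2,2)$. We draw braids as diagrams on $\Sigma$ that are transverse to the levels of $t$, where ``over'' means further from $A$. The \emph{degree} of a braid is $\int|dt|$. The product $\xi\eta$ places $\xi$ over $\eta$. A reduction is \emph{on $\Sigma$} if it does not use (M3) and moves no strand across $A$. Such a reduction can be applied to any factor of a product. An arbitrary reduction can be applied to the last factor.

Let $p\in\R^2$ be a generic point; in particular, it lies on no line through two lifts of cone points. Let $x=(k,j)\in\Z^2$, always with $k\ge1$. For a generic polygonal path $\pi$ from $p$ to $p+x$ along which $t$ increases, let $D(\pi)$ be the \emph{descending} loop on $\Sigma$, in which earlier parts pass over later ones.

Put $P_x=D(\pi)$ for a path $\pi$ that runs just below the segment $[p,p+x]$. If $x=mx_0$ with $x_0$ primitive, then $P_x$ lies in an annulus around a simple closed curve of class $x_0$, and is the closure there of a braid $\sigma_1\cdots\sigma_{m-1}$ whose crossings have a fixed sign. So $P_x$ does not depend on $p$, and $P_xP_y=P_yP_x$ when $x$ and $y$ are parallel.

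\begin{lemma}\label{sweep}
Let $\mathcal Y$ be the set of $y\in\Z^2$ such that $p+y$ is an interior point of a segment from $p$ to a point of $\pi$. Then each of $D(\pi)$ and $P_x$ reduces on $\Sigma$ to the other, together with braids $P_y\eta$ with $y\in\mathcal Y$.
\end{lemma}

\begin{proof}
Think of $D(\pi)$ as an arc of decreasing height, closed by a vertical segment at $p$. A deformation of $\pi$ is a sequence of moves (M1) as long as it crosses no lift of the image of $p$. Crossing a translate $p+y$ changes one crossing. The smoothing is $D(\pi_1)D(\pi_2)$, where $\pi_1$ and $\pi_2$ are the parts of $\pi$ before and after $p+y$. By induction on $k$, this proves the lemma for paths close to the segment $[p,p+x]$.

In general, replace a growing initial part of $\pi$ by a segment $[p,w]$. When this segment crosses a translate $p+y$, we have $y\in\mathcal Y$ and $\pi_1$ is close to $[p,p+y]$. The case already proved then handles the smoothing.

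When $\Sigma=S^2(2,2,2,2)$, the segment may also cross a point $2o-p$, where $o$ lies over a cone point. It crosses $o$ at the same moment. By the choice of $p$, it then contains no other lift of a cone point or of $p$. Just before and just after, the segment projects to an embedded arc that lies over the rest of the diagram. We may therefore let it ascend instead of descend, with a drop at $w$, without changing the diagram. Now it passes over the top of the vertical segment at $p$. The drop at $w$ meets nothing, because $w$ lies beyond the doubled part $[p,2o-p]$. So this event is a move (M1).
\end{proof}

Fix an irrational number $\theta$, and put $d(x)=|j/k-\theta|$. Two vectors have the same value of $d$ only if they are parallel. Call $x$ \emph{reduced} if $|j-k\theta|<r/2$. Let $\J_s$ be the set of braids $P_y\eta$ with $d(y)<s$. By Lemma~\ref{sweep},
\begin{equation}\label{cone}
D(\pi)\text{ reduces on $\Sigma$ to $\J_s$ if }|\Delta\psi-\theta\,\Delta t|<s\,\Delta t\text{ along }\pi\setminus\{p\},
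\end{equation}
where the increments are measured from $p$.

\begin{lemma}\label{average}
A braid with $\int|d\psi-\theta\,dt|<s\int|dt|$ reduces on $\Sigma$ to $\J_s$. In particular, $P_x\J_s$ reduces to $\J_s$ when $d(x)\le s$.
\end{lemma}

\begin{proof}
Take a generic polygonal diagram, and induct on the number of crossings. Some component satisfies the same inequality. Along a lift of it, the function $\int (s\,dt-|d\psi-\theta\,dt|)$ gains a positive amount in each period. Let $p$ be the last point at which it takes some generic value. The period $\pi$ that starts at $p$ satisfies the hypothesis of \eqref{cone}. Change crossings so that this component becomes $D(\pi)$ and lies over the others. The smoothings have fewer crossings and the same two integrals, so the induction applies to them.

For the last assertion, apply the first to $P_xP_y$ with $d(y)<s$.
\end{proof}

\begin{lemma}\label{long}
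Suppose that $x$ is not reduced, and let $s=d(x)$. Then $P_x\xi$ reduces to $\J_s$ together with braids $P_y\eta$ in which $y$ is parallel to $x$ and shorter.
\end{lemma}

\begin{proof}
Choose a small $\eps>0$ with $s(k-\eps)>r/2$. Let $\pi_0$ follow the ray of slope $\theta$ from $p$ for time $k-\eps$, and then go straight to $p+x$. By Lemma~\ref{sweep}, it suffices to reduce $D(\pi_0)\xi$ to $\J_s$. The first segment of $\pi_0$ is a descending arc $\alpha$ that lies over the rest of the braid. We extend it until it closes up, keeping $|\Delta\psi-\theta\,\Delta t|\le r/2$.

Cut $\Sigma$ into cylinders along the levels of $t$ through the ends of $\alpha$ and through the cone points. In the cylinder that the continuation of $\alpha$ enters, the diagram without $\alpha$ is a braid running from one boundary circle to the other. Let $\sigma$ be the slope of the segment that starts at the end of $\alpha$ and meets the ray at the far end of this cylinder.

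We repeat the induction of Lemma~\ref{planar} for this braid, with $\Phi=\int|d\psi-\sigma\,dt|$. Layered strands can be made straight, which minimizes both $\Phi$ and the number of crossings. Modulo earlier diagrams, crossings can be chosen at will, by (M2). A strand that contributes more than $r/2$ to $\Phi$ can be made lowest, and then (M3), or an isotopy across $A$ if $r=1$, decreases $\Phi$. All of this happens below $\alpha$. We arrive at diagrams with straight strands, each contributing at most $r/2$, and with the continuation of $\alpha$ on top. Add that strand to $\alpha$.

Each step adds one strand of one cylinder, so $\alpha$ eventually closes up. We obtain braids $D(\pi)\eta$, and \eqref{cone} applies to them by the choice of $\eps$.
\end{proof}

An \emph{ordered product} is a braid $P_{x_1}\cdots P_{x_b}$ with all $x_i$ reduced and $d(x_1)\le\dots\le d(x_b)$. It depends only on the multiset of the $x_i$.

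\begin{proposition}\label{tube}
Every braid reduces to ordered products.
\end{proposition}

\begin{proof}
Let $\mathcal P_s$ be the set of ordered products whose factors all have $d\ge s$. We show by induction on $m$ that a braid of degree $m$ reduces to $\J_s\cup\mathcal P_s$, for every $s$. The case $s=0$ is the proposition.

Let $m>0$. By Lemma~\ref{average}, the braid reduces to $\J_{s'}$ for some large $s'$. Only finitely many $x$ have $k\le m$ and $d(x)<s'$. So it suffices to reduce a braid $P_x\xi$ of degree $m$ to $\J_s\cup\mathcal P_s$ when $s=d(x)$. By Lemma~\ref{long} and induction on $k$, we may assume that $x$ is reduced. By induction on $m$, the braid $\xi$ reduces to $\J_s\cup\mathcal P_s$. Now $P_x\J_s$ reduces to $\J_s$ by Lemma~\ref{average}, and $P_x\mathcal P_s\subseteq\mathcal P_s$.
\end{proof}

\section{Standard tangles}

Fix coordinates as in Section 5 for one axis in each $\Gamma$--orbit. The vector $x=(k,j)$ acts as a screw motion $g_x\in\Gamma$ along $A$. Its translation length $l$ is proportional to $k$, and its angle is $\varphi=2\pi(j-k\theta_0)/r$ for some real $\theta_0$. For braids of a given degree, take $\theta$ very close to $\theta_0$, on a side fixed once for each axis. The reduced vectors are then those with $|\varphi|\le\pi$, one of the two extreme values being omitted. The ratio $|\varphi|/l$ is non--decreasing along an ordered product.

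The helix of class $x$ at a small distance $\eps$ from $A$ has squared length
$$l^2\cosh^2\eps+\varphi^2\sinh^2\eps,\qquad l^2+\varphi^2\eps^2,\qquad l^2\cos^2\eps+\varphi^2\sin^2\eps$$
in the hyperbolic, flat and spherical cases respectively. Call $x$ \emph{stable}, \emph{neutral} or \emph{unstable} according as this is greater than, equal to or less than $l^2$. In the hyperbolic case every $x$ is stable. If $x$ is neutral, its helices are geodesics, and $g_x$ is a \emph{Clifford translation}: it moves all points by the same distance.

Call an axis \emph{regular} if $\Gamma_A$ is generated by a non--trivial Clifford translation $h$. For each conjugacy class of such stabilizers, choose one orbit of regular axes and call it \emph{distinguished}. At a regular axis in $S^3$ with $|\Gamma_A|>2$, the geodesics invariant under $h$ wind around $A$ with a definite handedness. We choose the side of $\theta$ so that the neutral slope of the \emph{opposite} handedness is closer to $\theta$. A reduced vector with $l=|\varphi|=\pi$ then has that slope. It precedes the other neutral vectors, and it is primitive, since it differs by $(0,\pm1)$ from a multiple of a vector $(1,j)$.

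\begin{definition}
An ordered product is \emph{standard} if each factor is stable or is an allowed neutral factor. A neutral factor is \emph{allowed} if the axis is distinguished, except when $X=S^3$, $l=\pi$ and $|\Gamma_A|>2$.

For each geodesic system and each choice of standard products around its axes, fix one tangle that has these braids and is near enough for Lemma~\ref{near}. If there are cusps, also insert far out in each cusp any one of the links so defined for $\Xi\times\R$, possibly the empty one. The results are the \emph{standard tangles}. The \emph{nominal length} of a standard tangle is the length of its geodesic system, links in the cusps being ignored.
\end{definition}

These choices do not depend on $S$.

\begin{lemma}\label{count}
Each Brauer diagram is represented by exactly one standard tangle.
\end{lemma}

\begin{proof}
A homotopy class of arcs contains one geodesic. Let $g\in\Gamma$ have no fixed point. If $g$ is neither parabolic nor a Clifford translation, its displacement is minimal on a unique axis. There $g^{\pm1}=g_x$ for exactly one reduced $x$, and $x$ is stable. Conversely, every stable reduced vector arises in this way.

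If $g$ is a Clifford translation, the generic $g$--invariant geodesics are regular. Their common stabilizer is the group of elements that translate all of them, which is $\{\pm1\}$ if $g=-1\in SO(4)$. So the class of $g^{\pm1}$ is represented by exactly one allowed neutral factor. Finally, the parabolic classes correspond bijectively to the classes of non--zero translations in the groups of the cusps.
\end{proof}

\begin{theorem}\label{span}
For every $\ell_0$, the module $K_{<\ell_0}$ is contained in the span of the standard tangles of nominal length less than $\ell_0$.
\end{theorem}

\begin{proof}
We first show that $Q(c)$ is spanned by standard tangles of nominal length $\ell$, for every geodesic system $c$ of length $\ell$. In the hyperbolic case this follows at once from Lemma~\ref{near} and Proposition~\ref{tube}. In the other cases, induct on the total degree around non--regular axes, and then on the total degree around regular axes with $|\Gamma_A|>2$.

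Let $A$ be a regular axis of $c$, with stabilizer $\langle h\rangle$. The $h$--invariant geodesics form a connected manifold of dimension at least two. Their stabilizers normalize $\langle h\rangle$, and the normalizer modulo $\langle h\rangle$ acts properly on this manifold. The part where it acts freely has connected quotient, since fixed sets of codimension one are mirrors. So we can move $A$ through regular axes to the distinguished orbit, avoiding the other axes of $c$ until the end. This gives a path $c_s$, $0\le s\le1$. For $s$ close to $s_0$ we have $Q(c_s)\subseteq Q(c_{s_0})$. Equality holds if $s_0<1$, because the same braids occur. Thus $Q(c)\subseteq Q(c_1)$, and we may assume that all regular axes of $c$ are distinguished.

By Proposition~\ref{tube}, it suffices to consider tangles whose braids are ordered products. If a product has an unstable factor, its first factor is unstable. Draw that factor along its helix, at a small distance $\eps$, and draw everything else much closer to $c$. The tangle is then shorter than $\ell$.

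If no factor is unstable but some neutral factor is not allowed, then the first factor is neutral and not allowed. The same construction puts the tangle in $Q(c')$, where $c'$ is obtained from $c$ by moving this factor to a generic helix. That helix is a regular axis. If the original axis was regular, the new stabilizer is $\{\pm1\}$. So the induction hypothesis applies to $c'$. In the remaining case all products are standard. This proves the claim about $Q(c)$.

Now let $N$ be the span in the statement. Suppose that the infimum $\ell$ of the lengths of the tangles outside $N$ is less than $\ell_0$. If it is approached within a compact set, then Proposition~\ref{limit} contradicts the claim, since $K_{<\ell}\subseteq N$. This settles compact orbifolds. It also settles $\Xi\times\R$, where any link can be compressed into $\Xi\times[0,1]$ without increasing its length.

Finally, suppose there are cusps. By the flat case, $N$ is stable under inserting arbitrary links far out in the cusps. In each cusp, a tangle of length less than $\ell+1$ misses some cross section at depth at most $\ell+1$. If the tangle is outside $N$, it remains outside $N$ when we delete the components beyond these cross sections. So the infimum is again approached within a compact set.
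\end{proof}

\section{Linear independence}

In this section $K=K(\Orb;R)$, for a type with $a_i=-q\inv\rho$ whenever $r_i$ is even. We assume either that $\Orb$ is hyperbolic with no cusp $S^2(3,3,3)$, or that $\Orb$ is spherical and $a_i=-\rho$ whenever $r_i$ is odd.

Put $R_m=R_\p/\p^mR_\p$, and let $I$ be the kernel of $R_{m+1}\to R_m$. It is a vector space over $\Q$. Let $\bar v:K\to R_m$ be $R$--linear, where $m\ge0$. For an unframed tangle $T$, let $E(T)$ be the set of $R_{m+1}$--valued functions on the framings of $T$ that lift $\bar v$ and satisfy the twist relation. This is an affine space over $I$. For $c\in\p$, the product $c\,\bar v(T)$ is well defined in $R_{m+1}$. Hence \eqref{wall} gives a rule
$$v(T')=u\,v(T)+\sum_kc_k\bar v(T_k),$$
which transports $E$ along generic homotopies by affine bijections.

\begin{lemma}\label{monodromy}
Transport along a generic homotopy from an unframed tangle to itself is the identity.
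\end{lemma}

\begin{proof}
Lift and parametrize the tangle, using the same element $g$ for homotopic closed components. Let $\mathcal C$ be the space of smooth parametrized curve systems with these elements $g$ and the same lifted endpoints. It is contractible in the hyperbolic case. It is connected and simply connected in the spherical case, since $S^3$ is $2$--connected. The given homotopy lifts to a path in $\mathcal C$ from a system $c$ to $\sigma c$, for a \emph{symmetry} $\sigma$. The symmetries are generated by:
\begin{itemize}
\item increasing reparametrizations, and exchanges of homotopic components;
\item replacing a closed component $\gamma$ by $h\gamma$, where $hgh\inv=g$;
\item replacing $\gamma$ by the reverse of $h\gamma$, where $hgh\inv=g\inv$.
\end{itemize}

\emph{The transport is a translation.} Modulo $\p$, the units $u$ are $1$, except at flagpoles with $a_i^0=1$, where they are $-1$. Such flagpoles have odd order, and occur only in the hyperbolic case. So the linear part of the transport is $(-1)^N$, where $N$ is the mod $2$ intersection number of these flagpoles with the closed surface swept out in $M$. The number $N$ depends only on $\sigma$, and additively.

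Reparametrizations contribute nothing, and an exchange can be made to sweep the same annulus twice. Consider the other generators. If $g$ is not parabolic, then $h$ preserves the axis or pole of $g$, and the surface is homotopic into the image of that line; for $g=1$, use constant loops. If $g$ is parabolic and $h$ is a half turn, the same holds with a line in a horosphere. If $g$ and $h$ are both parabolic, the surface maps to the cross section of a cusp. Either that is a torus, which misses the flagpoles, or the degree is even. In all cases $N=0$.

\emph{The translation depends only on $\sigma$.} Fill a generic loop in $\mathcal C$ by a generic disc. By transversality, each system in the disc fails to be a tangle at only finitely many points: double points, points on poles, and zeros of the derivative. Enclose these in disjoint cells with transverse boundaries. Nearby systems agree outside the cells, up to a small isotopy. With the outside fixed, $\bar v$ defines a functional on the tensor product of the modules of the cells. This tensor product is free by Theorem~\ref{local}, so the functional lifts to $R_{m+1}$. The lift is preserved by transport among the nearby systems. Hence transport around small loops is trivial. Subdividing the disc gives the same for the whole loop.

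\emph{The translation is zero.} We now have a homomorphism $\chi$ from the group of symmetries to $I$, which can be computed at any $c$. It vanishes on increasing reparametrizations. Since $I$ is torsion free, it suffices to check a subgroup of finite index. So consider the centralizer $Z(g)$ acting on one closed component. The element $g$ acts as a reparametrization, so $\chi(g)=0$. This settles the cases where $\Gamma$ is finite or $g$ is loxodromic, since then $\langle g\rangle$ has finite index in $Z(g)$.

If $g$ has a fixed point, shrink the component and carry it rigidly along the fixed set of $g$. This realizes any $h\in Z(g)$ by a framed isotopy, so $\chi(h)=0$. If $g$ belongs to a torus cusp, push the component beyond all the others and translate it, with the same result. The group of any other permitted cusp contains a half turn. The corresponding symmetry conjugates each $h\in Z(g)$ to $h\inv$, so $\chi(h)=-\chi(h)=0$.
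\end{proof}

\begin{theorem}\label{indep}
Tangles that represent distinct Brauer diagrams are linearly independent in $K$.
\end{theorem}

\begin{proof}
Choose a tangle $T_\beta$ for each Brauer diagram $\beta$. We claim that $\bar v$ lifts to a functional $v:K\to R_{m+1}$ whose values $v(T_\beta)$ are arbitrary prescribed lifts of the $\bar v(T_\beta)$.

For a link $L$ in a cell, write $\langle L\rangle\in R$ for its value in the module of the cell. A class of small loops is either trivial or given by a flagpole $F_i$ and a non--zero element of $\Z_{r_i}$ up to sign. Fix a tiny representative of each class. Every homotopy class of curve systems then contains exactly one tangle $T_\beta\cup L_1\cup\dots\cup L_b$, where the $L_j$ are such representatives in separate cells. Give it the value $v(T_\beta)\prod_j\langle L_j\rangle$. By Lemma~\ref{monodromy}, transport extends this to an isotopy invariant $v$ that lifts $\bar v$ and satisfies (K1) and (K2).

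For (K3), let $L$ be a link in a tiny cell disjoint from $T$, and consider
$$v(T\cup L)-\langle L\rangle v(T)\in I.$$
At a passage of $T$, or of $L$ inside its cell, this element is multiplied by a unit; the corrections cancel because $\bar v$ satisfies all the relations. A generic homotopy of $T$ avoids the cell if the cell is small enough. So we may assume that $T$ and $L$ consist of the chosen representatives, and then the element is zero by definition. This proves the claim.

Starting from $R_0=0$, we obtain for each $\beta$ and each $m\ge1$ a functional $v_\beta:K\to R_m$, such that the matrix $\bigl(v_\beta(T_{\beta'})\bigr)$ is the identity modulo $\p$. Its finite principal submatrices are invertible over $R_m$. So the coefficients of any linear relation among the $T_\beta$ lie in $\p^mR_\p$ for all $m$. They vanish by Krull's intersection theorem.
\end{proof}

\section{Freeness of the cyclotomic Kauffman tangle modules}

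\begin{theorem}\label{main}
Let $\Orb$ be hyperbolic or spherical, and let $S$ be an admissible integral domain.
\begin{enumerate}
\item The standard tangles, one for each Brauer diagram, span $K(\Orb;S)$.
\item Suppose that $\Orb$ is hyperbolic with no cusp $S^2(3,3,3)$. Then the standard tangles are a basis if and only if
\begin{equation}\label{even}
a_i=a_j\quad\text{whenever $r_i$ and $r_j$ are both even.}
\end{equation}
\item Suppose that $\Orb$ is spherical. If \eqref{even} holds, and $a_i=-\rho$ whenever $r_i$ is odd, then the standard tangles are a basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{count} and Theorem~\ref{span}.

Assume \eqref{even}. Replacing $q$ by $-q\inv$ does not change the relations, so we may assume that $a_i=-q\inv\rho$ for all even $r_i$. By Theorems~\ref{span} and~\ref{indep}, the standard tangles are a basis over the ring $R$ of the same type as $S$. Base change gives (3) and the sufficiency in (2).

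For the necessity, suppose that $r_1,r_2$ are even and $a_1\ne a_2$. Choose poles over $F_1$ and $F_2$, and assume first that they have a common perpendicular $A$. The half turns about both poles reverse $A$, so $A$ is an axis. The group $\Gamma_A$ has two conjugacy classes of half turns, so the image of $A$ runs back and forth along a segment from $F_1$ to $F_2$.

Take a geodesic system, of length $\ell$, that consists of arcs and of this axis with degree one. Let $T$ be a tangle near it whose closed component follows the two edges of a thin band along the segment and is hooked around the flagpoles at the ends. Let $T'$ be obtained by adding a half twist to the band. The twist can be slid to either end, and removed there by one passage through the flagpole. By Lemmas~\ref{passage} and~\ref{near},
$$T'\equiv-a_1^{\sigma_1}\rho^{e_1}T\equiv-a_2^{\sigma_2}\rho^{e_2}T\pmod{K_{<\ell}},$$
where $\sigma_i=\pm1$ and $e_i\in\Z$ do not depend on the ground ring.

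Braids of degree one differ only by such twists, so $T$ is congruent to a unit times a standard tangle of nominal length $\ell$. Over a ring $R$ with $a_i=-q\inv\rho$ for all even $r_i$, the standard tangles are independent. By Theorem~\ref{span} the two coefficients must then agree, which forces $\sigma_1=\sigma_2$ and $e_1=e_2$. Over $S$ we conclude that $(a_1-a_2)T\in K_{<\ell}$. By Theorem~\ref{span} again, this is a non--trivial relation among standard tangles.

If the two poles have no common perpendicular, they end in a common cusp. The same argument in $\Xi\times\R$ gives a relation among the standard links there. Inserting it into any standard tangle that consists of arcs gives a relation in $\Orb$.
\end{proof}

\begin{corollary}\label{closed}
Let $\Orb$ be closed, connected and irreducible, and suppose that $\Gamma$ contains no $\Z^2$. Let $S$ be an admissible integral domain that satisfies \eqref{even} and has $a_i=-\rho$ for odd $r_i$. Then $K(\Orb;S)$ is free, with a basis indexed by Brauer diagrams. In particular, there is an $S$--valued invariant of framed links in $M\setminus\bigcup F_i$ that satisfies {\rm(K1)--(K3)} and is $1$ on the empty link.
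\end{corollary}

\begin{proof}
The orbifold theorem \cite{BLP} says that a compact orientable irreducible atoroidal $3$--orbifold with non--empty singular locus is geometric. For a closed irreducible orbifold whose group contains no $\Z^2$, the geometry is hyperbolic or spherical. The invariant is the coefficient of the empty link.
\end{proof}

For example, let the flagpole be a two--bridge knot in $S^3$ of determinant $2m+1$, with $r=2$. Then $\Gamma$ is dihedral of order $4m+2$. Over any admissible integral domain, $K(\Orb;S)$ is free on the monomials in $m$ variables.

We end by showing that the restriction on cusps is needed.

\begin{proposition}\label{333}
Let $\Orb=S^2(3,3,3)\times[0,1]$, without marked points, and let $R$ have the type $a_1=a_2=a_3=-\rho$. Then $K(\Orb;R)$ is not free.
\end{proposition}

\begin{proof}
Modulo $\p$, the relations say only that homotopic curve systems are equal and that small loops are scalars. So the module is non--zero, and it suffices to find a specialization at which it vanishes.

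In the proof of Lemma~\ref{point}, take $f_i=t^3-s_it^2+(s_i+c_iz)t-1$ with $s_i,c_i\in\C$. By \eqref{series}, $\delta_{i,1}$ specializes to $d_i=1-c_i$. Thus the six numbers $s_i,d_i$ are arbitrary. At this specialization crossings and framings are immaterial, so a knot depends only on its conjugacy class $[w]$ in the group $\langle x_1,x_2,x_3\mid x_1x_2x_3=1\rangle$. Moreover $[x_i^{\pm1}]=d_i$, and (K2) reads $x_i^2=x_i\inv+s_i(x_i-1)$. Hence
$$[x_1x_2\inv]=[x_3x_1^2]=[x_3x_1\inv]+s_1(d_2-d_3).$$
Adding the three cyclic permutations of this identity shows that
$$s_1(d_2-d_3)+s_2(d_3-d_1)+s_3(d_1-d_2)$$
annihilates the empty link. Choose this number to be non--zero. The empty link is the identity element for stacking, so the specialized module is zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3--dimensional orbifolds}, Ann. of Math. \textbf{162} (2005), 195--290.
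\bibitem{Co} C. Cornwell, \emph{A polynomial invariant for links in lens spaces}, J. Knot Theory Ramifications \textbf{21} (2012).
\bibitem{Et} P. Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, Mosc. Math. J. \textbf{17} (2017).
\bibitem{GRS} M. Gao, H. Rui and L. Song, \emph{A basis theorem for the affine Kauffman category and its cyclotomic quotients}, J. Algebra \textbf{608} (2022), 774--846.
\bibitem{Go} F. M. Goodman, \emph{Remarks on cyclotomic and degenerate cyclotomic BMW algebras}, J. Algebra \textbf{364} (2012), 13--37.
\bibitem{GH2} F. M. Goodman and H. Hauschild Mosley, \emph{Cyclotomic Birman--Wenzl--Murakami algebras, I: Freeness and realization as tangle algebras}, arXiv:math/0612064.
\bibitem{GH3} F. M. Goodman and H. Hauschild Mosley, \emph{Cyclotomic Birman--Wenzl--Murakami algebras, II: Admissibility relations and freeness}, arXiv:math/0612065.
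\bibitem{HKTY} K. Honda, R. Krutowski, Y. Tian and T. Yuan, \emph{Morse theory of loop spaces and Hecke algebras}, preprint, 2025.
\bibitem{HS} J. Hu and L. Shi, \emph{On the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$}, arXiv:2211.07069.
\bibitem{Kai} U. Kaiser, \emph{Deformation of string topology into homotopy skein modules}, arXiv:math/0211392.
\bibitem{Ka} E. Kalfagianni, \emph{An intrinsic approach to invariants of framed links in 3--manifolds}, arXiv:1001.0174.
\bibitem{KL} E. Kalfagianni and X.-S. Lin, \emph{The HOMFLY polynomial for links in rational homology 3--spheres}, Topology \textbf{38} (1999).
\bibitem{Li} J. Lieberum, \emph{Skein modules of links in cylinders over surfaces}, arXiv:math/9911174.
\bibitem{MT} H. R. Morton and P. Traczyk, \emph{Knots and algebras}, in Contribuciones Matem\'aticas en homenaje al profesor D. Antonio Plans Sanz de Bremond, Zaragoza, 1990.
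\bibitem{Mr} M. Mroczkowski, \emph{The Dubrovnik and Kauffman skein modules of the lens spaces $L_{p,1}$}, J. Knot Theory Ramifications \textbf{27} (2018).
\bibitem{Ne} A. Negu\c t, \emph{Hecke correspondences for smooth moduli spaces of sheaves}, Publ. Math. IH\'ES \textbf{135} (2022).
\bibitem{SW} A. Savage and B. Webster, \emph{Bubbles in the affine Brauer and Kauffman categories}, arXiv:2408.07000.
\bibitem{Tu} V. G. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI \textbf{167} (1988).
\bibitem{WY} S. Wilcox and S. Yu, \emph{On the freeness of the cyclotomic BMW algebras: admissibility and an isomorphism with the cyclotomic Kauffman tangle algebras}, arXiv:0911.5284.
\end{thebibliography}

\end{document}
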